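\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textheight=9in,textwidth=5.5in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ii}{\mathcal{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\gof}{\mathrm{GoF}}
\newcommand{\eof}{\mathrm{EoF}}
\newcommand{\GOF}{\mathbb{GOF}}
\newcommand{\EOF}{\mathbb{EOF}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A Short Proof of the Limits on Testing\\ Structural Changes in Ising Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gangrade, Nazer and Saligrama showed that, in the worst case over degree-bounded Ising models, detecting or locating a few changed edges takes nearly as many samples as learning the graph. We give a short, self-contained proof of their theorem. The original argument uses different constructions at high and low temperature, and analyses the latter by estimating a partition function term by term. We use one construction at every temperature, and replace those estimates by Jensen's inequality. A product prior then handles both detection and localisation, with no packing argument. The proof gives explicit constants and slightly stronger bounds.
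\end{abstract}

\section{Introduction}

When a network is observed before and after a stimulus, the object of interest is often the set of edges that changed. If this set is small, one might hope to find it from much less data than structure learning requires. Gangrade, Nazer and Saligrama \cite{GNS20} examined this hope for Ising models through two problems, goodness-of-fit and error-of-fit. In both, a reference model $P$ is known. The samples come from a model $Q$ that either equals $P$ or has a graph differing from that of $P$ in at least $s$ edges.
\begin{quote}
$\GOF$: \emph{Decide which of the two cases holds.}

$\EOF$: \emph{Approximately recover the set of changed edges.}
\end{quote}
Consider models on $p$ nodes with degree at most $d$ and edge weights of magnitude in $[\alpha,\beta]$. When the weights of each candidate graph are known, $\mathrm{poly}(d)\,e^{2\beta d}\alpha^{-2}\log p$ samples suffice to learn the graph \cite{SW12}. The main theorem of \cite{GNS20}, Theorem~3 there, says that nearly as many are needed for $\GOF$ when $s\ll\sqrt p$, and for $\EOF$ when $s\ll p$.

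\medskip\noindent\textbf{Contribution.}
We prove that theorem in full from three short lemmas, using nothing beyond the Jensen and Cauchy--Schwarz inequalities. The complete proof is in Appendices~\ref{app:main} and~\ref{app:widget}. It also covers the range $s\le d$, for which \cite{GNS20} uses a further construction.

\emph{Technical Novelty.}
The difficulty is to show that a clique with some edges removed is statistically close to the full clique, with the sharp exponent $2\beta d$. We reduce this to bounding the probability that two non-adjacent spins disagree. Summing out the two spins bounds this probability in terms of an exponential moment of the magnetisation of the others. The key observation is that the absolute magnetisation dominates a multiple of the energy, with equality in the ground state. The exponential moment is therefore at least a ratio of values of \emph{one partition function at two temperatures}, and Jensen's inequality bounds that ratio. We never need the model to concentrate on its ground states, so no low-temperature hypothesis arises.

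\subsection{Related Work}

\noindent\textbf{The Original Proof.}
The closest work is \cite{GNS20}, which contains the only earlier proof known to us. We keep its plan of building a hard pair of small models, or `widget', and lifting it through disjoint copies. Our widget is essentially its `Emmentaler clique' with holes of size two. The analysis differs in three ways.
\begin{itemize}
\item In \cite{GNS20}, the partition function is expanded according to the number of negative spins in each hole, and the terms are bounded and counted under the assumption $\beta(d-4)\ge3\log d$. Lemmas~\ref{lem:add} and~\ref{lem:freeze} replace this calculation.
\item High temperatures are treated there with a second widget, and the two regimes are then joined. Neither step is needed here.\footnote{The joining step uses $d^4/\min(1,\alpha^2d^4)\le\alpha^{-2}$, which holds only for $\alpha\le d^{-2}$. The present proof also covers the intermediate temperatures affected by this.}
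\item Lifting is done there through a hypergeometric-to-binomial comparison for $\GOF$, and through a packing and a Fano-type inequality \cite{Gun11} for $\EOF$. Lemma~\ref{lem:lift} treats both problems directly with one product ensemble.
\end{itemize}

\noindent\textbf{Other Information-Theoretic Approaches.}
Cliques with a missing edge, analysed through the odds that its endpoints agree, go back to Santhanam and Wainwright \cite{SW12}. Controlling the KL divergence by such pairwise probabilities is developed in \cite{STDR14}, and in \cite{SC16} for approximate recovery. These works do not obtain the rate $e^{2\beta d}$ in general. For a single changed edge at low temperature, that rate appears in \cite{GNS17}.

\medskip\noindent\textbf{Standard Tools.}
The second-moment method for testing is classical \cite{IS03}. Placing one signal in each of several groups is the independent-blocks prior of sparse estimation \cite{Joh}. Our bound on the chance of locating that signal is an elementary form of the $\chi^2$ inequality in \cite{Gun11}. The estimate of a Laplace transform in Lemma~\ref{lem:add} is the usual one for non-negative variables; see \cite{Mau03}. We prove each of these in the form needed.

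\section{Problem Definitions and Notation}

We use the setting of \cite{GNS20}. An Ising model on $p$ nodes is a law
\[
P(x)\propto\exp\Big(\sum_{i<j}\theta_{ij}x_ix_j\Big),\qquad x\in\{\pm1\}^p .
\]
Its graph $G(P)$ is the set of pairs with $\theta_{ij}\neq0$. For $0<\alpha\le\beta$, the class $\ii=\ii_d(\alpha,\beta)$ consists of the models of maximum degree at most $d$ whose non-zero weights satisfy $\alpha\le|\theta_{ij}|\le\beta$. For an integer $s\ge1$, put $A_s(P)=\{Q\in\ii:|G(P)\triangle G(Q)|\ge s\}$. We write $\wedge$ and $\vee$ for minimum and maximum, and measure closeness by
\[
D_2(Q\|P):=\log\E_P\big[(Q/P)^2\big]=\log\big(1+\chi^2(Q\|P)\big).
\]

\subsection{Problem Definitions}

In both problems a procedure $\Psi$ is given $P$ and $n$ independent samples.

\medskip\noindent\textbf{Goodness-of-Fit Testing.}
Here $\Psi$ takes values in $\{0,1\}$. The sample complexity $n_{\gof}(s,\ii)$ is the least $n$ for which
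\[
\inf_\Psi\sup_{P\in\ii}\Big\{P^{\otimes n}(\Psi=1)+\sup_{Q\in A_s(P)}Q^{\otimes n}(\Psi=0)\Big\}\le\frac14 .
\]

\noindent\textbf{Error-of-Fit Recovery.}
Here $\Psi$ outputs a graph, and $n_{\eof}(s,\ii)$ is the least $n$ for which
\[
\inf_\Psi\sup_{P\in\ii}\ \sup_{Q\in\{P\}\cup A_s(P)}
Q^{\otimes n}\Big(\big|\Psi\triangle\big(G(P)\triangle G(Q)\big)\big|\ge\frac{s-1}2\Big)\le\frac18 .
\]

\section[Lower Bounds for GoF and EoF]{Lower Bounds for $\GOF$ and $\EOF$ over $\ii_d(\alpha,\beta)$}\label{sec:main}

We state the bounds and the three lemmas here, and prove them in Appendices~\ref{app:main} and~\ref{app:widget}. The first statement is the main theorem of \cite{GNS20}.

\begin{theorem}\label{thm:main}
If $5\le d\le s\le p/4$, then with $C=2^{-16}$,
\begin{align*}
n_{\gof}(s,\ii)&\ge C\max\left\{\frac{e^{2\beta}}{\tanh^2\alpha},\ \frac{e^{2\beta(d-3)}}{d^2\min(1,\alpha^2d^4)}\right\}\log\Big(1+C\frac p{s^2}\Big),\\
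n_{\eof}(s,\ii)&\ge C\max\left\{\frac{e^{2\beta}}{\tanh^2\alpha},\ \frac{e^{2\beta(d-3)}}{d^2\min(1,\alpha^2d^4)}\right\}\log\Big(C\frac ps\Big).
\end{align*}
\end{theorem}

The original statement assumes $20\le d\le s\le p/K$ for an absolute constant $K<500$, and leaves $C$ unspecified. The two terms in the maximum come from the two ends of a single family of bounds.

\begin{theorem}\label{thm:family}
For every integer $k$ with $3\le k\le(d+1)/2$ and $s\vee k\le p/4$,
\begin{align*}
n_{\gof}(s,\ii)&\ge\frac{e^{4\beta(k-1)}}{2^{12}\alpha^2(s\wedge k)^2}\,\log\Big(1+\frac{pk}{16(s\vee k)^2}\Big),\\
n_{\eof}(s,\ii)&\ge\frac{e^{4\beta(k-1)}}{2^{12}\alpha^2(s\wedge k)^2}\,\log\frac{p}{48(s\vee k)} .
\end{align*}
\end{theorem}

\noindent\textbf{Structure of the Bounds.}
Theorem~\ref{thm:main} follows by taking $k=3$ and $k=\lceil d/2\rceil$. For $5\le d\le p/4$, the same choices give the bounds for $s\le d$ in \cite[Thm.~5]{GNS20}; see \S\ref{app:thms}.

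Two further features of the original result are retained. The alternatives we construct change at most $2s$ edges, so a promise that the change is sparse does not help. Also, distinct models in each of our ensembles have distinct graphs, so the bounds hold already for a subclass of $\ii$ in which the graph determines the model.

\subsection{Proof Technique}

\noindent\textbf{Definition.}
\emph{A $(\nu,\sigma,\kappa)$-widget is a pair $(P_0,Q_0)$ of Ising models on $\nu$ nodes, both obeying the degree and weight constraints of $\ii$, with $|G(P_0)\triangle G(Q_0)|=\sigma\ge1$ and $D_2(Q_0\|P_0)\le\kappa$.}

\medskip
To pass from a widget to $p$ nodes, we arrange copies of $P_0$ in an array with $t$ rows, and change one random copy in each row to $Q_0$. The rows are independent, so each can be analysed alone.

\begin{lemma}[Lifting]\label{lem:lift}
Suppose that a $(\nu,\sigma,\kappa)$-widget exists, and that $t=\lceil s/\sigma\rceil$ satisfies $\nu t\le p$. Then
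\[
n_{\gof}(s,\ii)\ge\frac1\kappa\log\Big(1+\frac p{2\nu t^2}\Big),
\qquad
n_{\eof}(s,\ii)\ge\frac1\kappa\log\frac p{12\nu t}.
\]
\end{lemma}

Widgets arise by adding weak edges between spins that already tend to agree.

\begin{lemma}[Adding edges]\label{lem:add}
Let $Q_0$ be obtained from an Ising model $P_0$ by adding $\sigma$ new edges of weight $\alpha$. If the endpoints of each new edge disagree with probability at most $q$ under $P_0$, then $D_2(Q_0\|P_0)\le8\alpha^2\sigma^2q$.
\end{lemma}

It remains to find a model with many such pairs. Divide $2k$ nodes into $k$ pairs, and join any two nodes from different pairs by an edge of weight $\beta$. The graph is a clique with a perfect matching removed.

\begin{lemma}[Freezing]\label{lem:freeze}
In this model, for every $k\ge3$ and every $\beta>0$, the two spins of a pair disagree with probability at most $2^9e^{-4\beta(k-1)}$.
\end{lemma}

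Theorem~\ref{thm:family} follows by restoring $s\wedge k$ of the matching edges with weight $\alpha$ and lifting.

\medskip\noindent\textbf{On Tightness.}
The exponent in Lemma~\ref{lem:freeze} cannot be improved. Flipping one spin of a ground state multiplies its probability by exactly $e^{-4\beta(k-1)}$, and the ground states carry almost all the mass as $\beta\to\infty$.

\section{Testing Larger Changes}\label{sec:large}

This section is not needed for Theorem~\ref{thm:main}. Replacing the pairs by larger groups extends the argument to more than $p$ changed edges. The proof is in Appendix~\ref{app:large}.

\begin{theorem}\label{thm:large}
Let $10\le d\le p^{1-c}$ for some $c>0$, let $3\le\ell\le d$, and let $s\le p\ell/36$. There is a $C>0$, depending only on $c$, such that the following hold.
\begin{enumerate}
\item If $\alpha\ell\le1/4$, then $\displaystyle n_{\gof}(s,\ii)\ge\frac C{\alpha^2\ell^2}\log\Big(1+C\frac{p\ell^3}{s^2}\Big)$.
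\item At every temperature, $\displaystyle n_{\gof}(s,\ii)\ge\frac{Ce^{2\beta(d-\ell)}}{d^2\min(1,\alpha^2d^2)}\log\Big(1+C\frac{pd\ell^2}{s^2}\Big)$.
\end{enumerate}
\end{theorem}

The condition $d\le p^{1-c}$ is a standing assumption of \cite{GNS20}. Setting $\ell=d^{1-\zeta}$ recovers Theorem~4 of that paper whenever $d^{1-\zeta}\ge3$, and removes the low-temperature hypothesis from its second part.

\section{Discussion}

The hardness of structural testing rests on a two-spin estimate, and that estimate follows from convexity at all temperatures. For bounded $s$, the resulting prefactor $e^{2\beta(d-2)}\alpha^{-2}$ has no polynomial loss in $d$. For $s\ge d$ a factor $d^{-2}$ remains, because Lemma~\ref{lem:add} allows the disagreements on different edges to be perfectly correlated. Our ensembles, like the original ones, place changes only inside fixed blocks. They therefore do not address the conjecture of \cite{GNS20} that $p$ can be replaced by $p^2$ inside the logarithms.

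\appendix
\section*{Appendices}

\section{Appendix to \S\ref{sec:main}}\label{app:main}

\subsection{Proof of the Lifting Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
Let $M=\lfloor p/(\nu t)\rfloor\ge p/(2\nu t)$. Let $P$ consist of disjoint copies of $P_0$ indexed by the cells of a $t\times M$ array, with any leftover nodes isolated. Choose $J_1,\dots,J_t$ independently and uniformly from $\{1,\dots,M\}$. Form $Q_J$ by changing cell $(a,J_a)$ to $Q_0$ in every row $a$. This changes $t\sigma\ge s$ edges, so $Q_J\in A_s(P)$.

Write $\E$ for expectation under $P^{\otimes n}$. Let $L_{ab}$ be the likelihood ratio $Q_0^{\otimes n}/P_0^{\otimes n}$ evaluated on the data in cell $(a,b)$. Under $P^{\otimes n}$ these variables are independent, with $\E L_{ab}=1$ and $\E L_{ab}^2\le e^{n\kappa}$. The likelihood ratio of $Q_J^{\otimes n}$ to $P^{\otimes n}$ is $\prod_aL_{aJ_a}$, and its average over $J$ is
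\[
L=\prod_{a=1}^t\bar L_a,\qquad\text{where }\ \bar L_a=\frac1M\sum_{b=1}^ML_{ab}.
\]

\emph{Testing.} A test $\Psi$ of risk at most $1/4$ satisfies
\[
\tfrac34\le\E[(L-1)\Psi]\le\tfrac12\E|L-1|\le\tfrac12\sqrt{\E L^2-1}.
\]
Therefore
\[
e<\frac{13}4\le\E L^2\le\Big(1+\frac{e^{n\kappa}-1}M\Big)^t\le\exp\Big(\frac tM(e^{n\kappa}-1)\Big).
\]
Thus $e^{n\kappa}\ge1+M/t$, which gives the first bound.

\emph{Recovery.} Let $\Psi$ be an estimator of risk at most $1/8$. Each cell has $\sigma$ candidate edges, those on which $G(P_0)$ and $G(Q_0)$ differ. Let $\hat J_a$ be the cell of row $a$ in which $\Psi$ reports the most candidate edges, with ties broken by index. When the data come from $Q_J$,
\[
\Pr(\hat J_a=J_a)=\frac1M\,\E\Big[L_{a\hat J_a}\prod_{a'\ne a}\bar L_{a'}\Big]
\le\frac1M\,\E\Big[\Big(\sum_bL_{ab}^2\Big)^{1/2}\Big]\le\sqrt{\frac{e^{n\kappa}}M}.
\]
The first inequality uses $L_{a\hat J_a}\le(\sum_bL_{ab}^2)^{1/2}$ and then the independence of the rows.

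Suppose $\hat J_a\ne J_a$. If $\Psi$ reports $u$ candidates in the true cell, it misses $\sigma-u$ there and reports at least $u$ false ones in cell $(a,\hat J_a)$. So it makes at least $\sigma$ errors in row $a$. With probability at least $7/8$ it makes fewer than $t\sigma/2$ errors in all, and then more than half of the rows are guessed correctly. The expected fraction of correct rows is thus at least $7/16$. Hence $e^{n\kappa}\ge(7/16)^2M\ge M/6$, which gives the second bound.
\end{proof}

\subsection{Proofs of the Theorems}\label{app:thms}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Let $P_0$ be the model of Lemma~\ref{lem:freeze}. Let $Q_0$ add an edge of weight $\alpha$ inside each of $\sigma=s\wedge k$ pairs. All degrees are at most $2k-1\le d$. By Lemmas~\ref{lem:add} and~\ref{lem:freeze}, this is a widget with
\[
\nu=2k,\qquad\kappa=2^{12}\alpha^2\sigma^2e^{-4\beta(k-1)} .
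\]
Since $t=\lceil s/\sigma\rceil\le2s/\sigma=2(s\vee k)/k$, we have $\nu t\le4(s\vee k)\le p$ and $\nu t^2\le8(s\vee k)^2/k$. Now apply Lemma~\ref{lem:lift}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\alpha\le\sinh\alpha\le e^\beta\tanh\alpha$. For $k=3$ and $k=\lceil d/2\rceil$, the prefactor in Theorem~\ref{thm:family} is therefore at least
\begin{equation}\label{eq:pre}
C\,\frac{e^{6\beta}}{\tanh^2\alpha}\qquad\text{and}\qquad C\,\frac{e^{2\beta(d-3)}}{d^2\tanh^2\alpha},
\end{equation}
respectively. These dominate the two required terms, as $\tanh^2\alpha\le\min(1,\alpha^2d^4)$. In both cases $k\le d\le s$, so the logarithms in Theorem~\ref{thm:family} are at least $\log(1+Cp/s^2)$ and $\log(Cp/s)$. If the latter is negative, the $\EOF$ claim is trivial.
\end{proof}

If instead $s\le d$ and $5\le d\le p/4$, then \eqref{eq:pre} still applies, and the logarithms are at least $\log(1+C(p/s^2\wedge p/d))$ and $\log(Cp/d)$. This implies \cite[Thm.~5]{GNS20}, which has these logarithms and the smaller second term $e^{2\beta(d-1-2\sqrt s)}/(d^6\sinh^2(\alpha\sqrt s))$.

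\section{Proofs of Widget Bounds}\label{app:widget}

\subsection{Adding Edges}

\begin{proof}[Proof of Lemma~\ref{lem:add}]
Write $\E$ for expectation under $P_0$, and let $N$ count the new edges whose endpoints disagree. The new edges add $\alpha(\sigma-2N)$ to the exponent, so $Q_0/P_0=e^{-2\alpha N}/\E e^{-2\alpha N}$. Applying $\log y\le y-1$ to the first term below and Jensen's inequality to the second,
\begin{equation}\label{eq:add}
D_2(Q_0\|P_0)=\log\E e^{-4\alpha N}-2\log\E e^{-2\alpha N}\le\E\big[e^{-4\alpha N}-1+4\alpha N\big].
\end{equation}
Since $e^{-y}-1+y\le y^2/2$ for $y\ge0$, this is at most $8\alpha^2\E N^2\le8\alpha^2\sigma\,\E N\le8\alpha^2\sigma^2q$.
\end{proof}

\subsection{Freezing}

\begin{proof}[Proof of Lemma~\ref{lem:freeze}]
Let $S_i$ be the sum of the spins in pair $i$, and let $q$ be the probability that the first pair disagrees. The other $m=2(k-1)$ spins have magnetisation and energy
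\[
S=\sum_{i=2}^kS_i,\qquad H=\beta\sum_{2\le i<j\le k}S_iS_j=\frac\beta2\Big(S^2-\sum_{i=2}^kS_i^2\Big).
\]
Write $\av{\cdot}$ for the uniform average over these $m$ spins. A full configuration has weight $e^{H+\beta S_1S}$. The two disagreeing states of the first pair have total weight $2e^H$, while one of the agreeing states has weight $e^{H+2\beta|S|}$. Hence
\begin{equation}\label{eq:odds}
q\le\frac{2\av{e^H}}{\av{e^{H+2\beta|S|}}}.
\end{equation}
Put $\gamma=\frac{4(k-1)}{(k-2)m}$, and note that $\gamma m\le8$. By Cauchy--Schwarz and $|S|\le m$,
\[
H\le\frac\beta2\cdot\frac{k-2}{k-1}\,S^2\le\frac{2\beta|S|}\gamma .
\]
Both inequalities are equalities when all $m$ spins equal $+1$. That configuration alone gives $\av{e^H}\ge2^{-m}e^{2\beta m/\gamma}$. By Jensen's inequality,
\[
\av{e^{H+2\beta|S|}}\ \ge\ \av{e^{(1+\gamma)H}}\ \ge\ \av{e^H}^{1+\gamma}\ \ge\ 2^{-8}e^{2\beta m}\av{e^H}.
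\]
Substituting in \eqref{eq:odds} gives $q\le2^9e^{-2\beta m}$.
\end{proof}

This completes the proof of Theorems~\ref{thm:main} and~\ref{thm:family}.

\section{Appendix to \S\ref{sec:large}}\label{app:large}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $h=2\vee\lfloor\ell/3\rfloor$. Then $h-1\ge\ell/9$, $2h\le\ell+1$ and $3h\le d$. Take $k$ groups of $h$ nodes, where $\nu=kh\le d+1$. Let $P_0$ join nodes in different groups with weight $\beta$. Let $Q_0$ add all $\sigma=\nu(h-1)/2$ edges inside the groups with weight $\alpha$. We claim that $D_2(Q_0\|P_0)\le\kappa$ implies
\begin{equation}\label{eq:large}
n_{\gof}(s,\ii)\ge\frac{C'}\kappa\log\Big(1+C'\frac{p\nu\ell^2}{s^2}\Big)
\end{equation}
for some $C'>0$ depending only on $c$.

If $s>\sigma$, then $t\le2s/\sigma$, so $\nu t\le36s/\ell\le p$ and $\nu t^2\le36^2s^2/(\nu\ell^2)$. Lemma~\ref{lem:lift} then gives \eqref{eq:large}. If $s\le\sigma$, then $t=1$ and $\nu\le p$. The logarithm in Lemma~\ref{lem:lift} is at least $\log(1+p^c/4)\ge\frac c4\log p$, whereas $\log(1+p\nu\ell^2/s^2)\le5\log p$. So \eqref{eq:large} holds again.

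\emph{Part 1.} Take $k=1$, so that $\nu=h\ge\ell/9$. This widget compares an empty graph with a clique; \cite{GNS20} obtains its divergence from \cite{CNL18}, and we bound it by the classical Gaussian linearisation. Here $P_0$ is uniform and $Q_0/P_0\propto e^{\alpha T^2/2}$, where $T$ is the sum of the $h$ spins. For a standard Gaussian $g$,
\[
\E e^{\alpha T^2}=\E\cosh^h(\sqrt{2\alpha}\,g)\le\E e^{\alpha hg^2}=(1-2\alpha h)^{-1/2}.
\]
Jensen's inequality gives $\E e^{\alpha T^2/2}\ge e^{\alpha h/2}$. As $\alpha h\le\alpha\ell\le1/4$,
\[
D_2(Q_0\|P_0)\le-\tfrac12\log(1-2\alpha h)-\alpha h\le2\alpha^2\ell^2 .
\]
Now use \eqref{eq:large}.

\emph{Part 2.} Take $k=\lfloor(d+1)/h\rfloor\ge3$. Then $\nu\ge2d/3$, and the number of spins outside the first group is $m=(k-1)h\ge d+2-2h\ge d+1-\ell$. Define $S$, $H$ and $\av{\cdot}$ as in the proof of Lemma~\ref{lem:freeze}, with $S_i$ the sum over group $i$. Put $Y=\cosh(\beta S)$. Summing out the first group shows that two given spins in it disagree with probability
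\[
q=\frac{\av{e^HY^{h-2}}}{2\av{e^HY^h}}\le\frac{\av{e^H}}{2\av{e^HY^2}}\le\frac{2\av{e^H}}{\av{e^{H+2\beta|S|}}}.
\]
The first inequality holds because $Y^{h-2}$ and $Y^2$ are non-decreasing functions of $Y$, and so are non-negatively correlated under the law proportional to $e^H$. We have recovered \eqref{eq:odds}. The argument following \eqref{eq:odds} does not use the group size, so $q\le2^9e^{-2\beta m}$.

The right side of \eqref{eq:add} is at most $\min(4\alpha\sigma,8\alpha^2\sigma^2)\,q$. Since $\sigma\le d^2$ and $\alpha\le e^{2\beta}$,
\[
D_2(Q_0\|P_0)\le2^{12}d^2\min(1,\alpha^2d^2)\,e^{-2\beta(d-\ell)},
\]
and \eqref{eq:large} finishes the proof.
\end{proof}

\end{document}
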